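\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[vlined,ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\cP{\mathcal P}
\newcommand\cS{\mathcal S}
\newcommand\br[1]{\langle#1\rangle}

\title{Unranking catalytic specifications in quasi-linear time\\
with application to random sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the combinatorial classes specified by a positive system of
equations with one catalytic variable, of any order. They include context-free
classes, many families of planar maps and $m$-Tamari intervals. We show that
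the objects of size~$n$ of any such class, with any fixed number of additive
parameters prescribed, can be counted, ranked and unranked in $O(n\log^5n)$ bit
operations. No irreducibility or aperiodicity is assumed. As an application, we
obtain an exact uniform sampler that runs in quasi-linear time and uses the
least possible number of random bits. The main tool is an algorithm that
computes any coefficient of a fixed multivariate rational series in
quasi-linear time.
\end{abstract}

\section{Introduction}

Dyck paths and their relatives, such as the $m$-Dyck paths with steps $+1$
and~$-m$, are described by context-free grammars: a large path is an assembly
of smaller paths that do not interact. Many other objects decompose only if one
keeps track of an auxiliary integer, like the degree of the root face of a
planar map \cite{tutte} or the number of contacts of the lower path of a Tamari
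interval \cite{bfp}. Their generating functions satisfy \emph{equations with
one catalytic variable}, also called discrete differential equations.
Bousquet-M\'elou and Jehanne \cite{bmj} proved that the solutions are always
algebraic, which settles the enumeration of these objects in principle. The
goal of this paper is to prove an equally general result about their random
generation.

\bigskip

A sampler is judged by its running time, which is at least the size of the
output, and by the number of random bits that it reads, which is at least the
entropy \cite{ky}. Bacher \cite{bacher} approached both bounds for $m$-Dyck
paths, by means of a bijection that improves on Devroye's method
\cite{devroye}. Linear time is also known for regular languages \cite{bg} and
for irreducible context-free classes \cite{sportiello}. Very recently, Bodini
and Durand \cite{bd1} reached expected linear time for every context-free
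class, with a number of random bits equivalent to the entropy when the latter
is of order~$n$.

Much less is known in two directions. The first is that of catalytic equations.
Fast samplers exist for the families that have a bijection with simple trees,
like triangulations \cite{ps}, and Duchi and Schaeffer \cite{ds} construct such
a bijection systematically for an equation of order one. For general systems,
one falls back on the recursive method \cite{fzv,mm}, whose tables already hold
a quadratic number of large integers. The second direction is that of several
prescribed parameters. Words with given letter counts can be sampled in linear
time when no grammar constrains them \cite{bd2}. With a grammar, the recursive
method and multidimensional Boltzmann sampling \cite{bp} have a cost whose
exponent grows with the number of letters.

We treat both directions at once. For every positive catalytic system and every
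fixed family of linear constraints on additive parameters, we number the $N$
admissible objects of size~$n$ from $0$ to~$N-1$. We compute this numbering and
its inverse in $O(n\log^5n)$ bit operations in the worst case, without any
precomputed table (Theorem~\ref{thm:unrank}). This gives a code of the minimal
length $\lceil\log_2N\rceil$. It also gives a sampler whose number of random
bits is exactly optimal, and at most $\log_2N+2$ on average
(Theorem~\ref{thm:sample}). To our knowledge, no quasi-linear method was known
in either of the two directions above. We do not reach linear time: for a
context-free class with only the size prescribed, the sampler of \cite{bd1} is
faster. Moreover, our constants depend heavily on the specification, and we
make no claim of practical efficiency.

The method is to cut a derivation tree into balanced pieces. Such cuts are
classical \cite{brent}, and Bernardi and Gim\'enez \cite{bg} sample words of a
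regular language by cutting them in the middle. The difficulty is to choose a
cut, which involves sums of polynomially many large integers. We express each
sum as a single coefficient of a fixed multivariate rational series. We then
show that any such coefficient can be computed in $O(n\log^3n)$ bit operations
(Theorem~\ref{thm:coeff}).

\bigskip

The plan is as follows. Section~\ref{sec:defs} defines catalytic
specifications. Section~\ref{sec:cut} presents the cutting bijection and
enumerates its pieces. Section~\ref{sec:random} contains the unranking and
sampling algorithms with their analysis. Section~\ref{sec:coeff} is devoted to
the computation of coefficients.

\section{Definitions} \label{sec:defs}

A \emph{catalytic specification} consists of a finite set of \emph{types} and a
finite set of \emph{rules}. A rule~$r$ has a type~$a_r$, a list of child types
$b_1,\dotsc,b_k$ with $k\ge0$, and an \emph{increment} $\delta_r\in\Z$. It also
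has a \emph{guard} for each child, which is a condition of the form
$\ell\ge g_i$ or $\ell=g_i$, with $g_i\in\N$. We assume that
$\delta_r+g_1+\dotsb+g_k\ge0$.

Consider a plane tree in which each node carries a rule and has children of the
types required by that rule. The \emph{label} of a node is the sum of the
increments in its subtree. We call this object simply a \emph{tree} if the
label of every child satisfies its guard. All labels are then nonnegative. The
\emph{content} of a tree is the vector $\nu$ that counts the occurrences of
each rule, and its \emph{size} $|\nu|$ is its number of nodes. The label of the
root is the scalar product $\delta\cdot\nu$.

Let $F_a$ be the generating function of the trees with a root of type~$a$,
where $t$ marks the size, $u$ the label of the root and $z_r$ the rule~$r$.
Write $\Delta F=(F-F|_{u=0})/u$. We have:
\begin{equation} \label{system}
F_a=t\sum_{r:\,a_r=a}z_r\,u^{\delta_r+g_1+\dotsb+g_k}\,\Phi_1\dotsm\Phi_k,
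\end{equation}
where $\Phi_i$ is $\Delta^{g_i}F_{b_i}$ if the $i$th guard is an inequality and
$[u^{g_i}]F_{b_i}$ if it is an equality.

\bigskip

Conversely, consider a system $F_a=f_a(u)+tQ_a$, where $f_a$ is a polynomial
and $Q_a$ is a polynomial in $t$, $u$, some marking variables and the series
$\Delta^gF_b$ and $[u^g]F_b$. If all coefficients are in~$\N$, we get a
specification by turning each monomial into as many rules as its coefficient.
Its trees are the derivation trees of the system. The exponents of $t$, of~$u$
and of the marking variables are linear functions of the content, and an object
counted by~$t^n$ has $O(n)$ nodes.

Divided differences and values at $u=1$ are covered too. Indeed, if $E$ is a
new type defined by $E=\Delta F+\Delta E$, then:
\[\frac{F-F|_{u=1}}{u-1}=E,\qquad F|_{u=1}=[u^0]F+[u^0]E.\]
Each node of type~$E$ has increment~$-1$. Since the root label is nonnegative,
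the number of nodes remains $O(n)$.

\bigskip

Here are three examples.
\begin{itemize}
\item An unambiguous context-free grammar in Chomsky normal form is a
specification with zero increments and trivial guards. The number of
occurrences of each letter is linear in the content.
\item Rooted planar maps with inner faces of degree at most~$p$ are specified
by Tutte's equation, where $u$ marks the degree of the outer face and $y_k$ the
inner faces of degree~$k$:
\[M=1+tu^2M^2+tu\sum_{k=1}^{p}y_k\Delta^{k-1}M.\]
\item The equation of \cite{bfp} for $m$-Tamari intervals, where $u$ marks the
contacts of the lower path, has order~$m$. It can be written:
\[G_0=u+tuG_m,\qquad G_i=G_0E_i,\qquad E_i=\Delta G_{i-1}+\Delta E_i
\qquad(1\le i\le m).\]
\end{itemize}
In each case, the object is built from its tree with a bounded number of
pointer operations per node. For intervals, one stores the lower path as a
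linked list of its factors between contacts, and each node of type~$E_i$ moves
across at most one factor. From now on, we deal only with trees.

Throughout the paper, the specification is fixed and implied constants may
depend on it. Time is counted in bit operations, and logarithms in complexity
bounds are taken to be at least~$1$. Integers with $n$ bits can be multiplied,
and hence divided, in time $O(n\log n)$ \cite{hvdh}.

\section{The cutting bijection} \label{sec:cut}

A \emph{context} is defined like a tree, except that one leaf, the \emph{hole},
carries a type~$b$ and a label $j\in\N$ instead of a rule. The hole adds $j$ to
the labels of its ancestors and is subject to the guard of its parent. It
counts neither in the content nor in the size.

A \emph{piece} is a tree or a context. Its \emph{signature} is $(a,\nu)$ for a
tree and $(a,b,j,\nu)$ for a context, where $a$ is the type of the root and
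$\nu$ is the content. Let $\cP(\sigma)$ be the set of pieces with
signature~$\sigma$. We write $T_a(\nu)$ and $C_{a,b}(\nu,j)$ for its
cardinality in the two cases.

Take a piece of size $s\ge1$. Call a node \emph{heavy} if its subtree has size
greater than~$s/2$. The heavy nodes form a path starting from the root. The
\emph{pivot} of a tree is its deepest heavy node, and the pivot of a context is
the deepest heavy ancestor of the hole. \emph{Cutting} the piece means removing
its pivot. This leaves the context above the pivot, together with one piece for
each child of the pivot.

\bigskip

We now describe the possible outcomes. Let $\sigma$ be a signature of size
$s\ge1$. A \emph{cut} of~$\sigma$ consists of a rule~$r$ with $k$ children, of
contents $\nu_0,\dotsc,\nu_k$ and, for a context, of an index
$h\in\{1,\dotsc,k\}$. Let $\ell_i=\delta\cdot\nu_i$ for $i\ge1$, except that
$\ell_h=\delta\cdot\nu_h+j$. We require that:
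\begin{itemize}
\item[(a)] the sum $\nu_0+\dotsb+\nu_k$, plus one occurrence of~$r$, is~$\nu$;
\item[(b)] each $\ell_i$ satisfies the $i$th guard of~$r$;
\item[(c)] $2|\nu_0|<s$, and $2|\nu_i|\le s$ for all $i\ge1$ in the case of a
tree, or for $i=h$ in the case of a context.
\end{itemize}
The cut determines the signatures
\[\sigma_0=(a,\,a_r,\,\delta_r+\ell_1+\dotsb+\ell_k,\,\nu_0),\qquad
\sigma_i=(b_i,\nu_i)\quad(i\ge1),\]
except that $\sigma_h=(b_h,b,j,\nu_h)$.

\begin{theorem} \label{thm:cut}
Cutting is a bijection from $\cP(\sigma)$ to the disjoint union, over the cuts
of~$\sigma$, of the sets $\cP(\sigma_0)\times\dotsb\times\cP(\sigma_k)$.
\end{theorem}

\begin{proof}
A subtree affects the guards above it only through its label. Therefore,
removing a node from a piece (an ancestor of the hole, for a context) gives
pieces whose signatures satisfy (a) and~(b). Conversely, any such pieces can be
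glued around a node carrying~$r$ into an element of~$\cP(\sigma)$.
Condition~(c) states that the node is heavy and that none of its children is
heavy, or, for a context, that the child leading to the hole is not. It thus
holds if and only if the node is the pivot.
\end{proof}

A small context may have a large label at its hole. The following observation
lets us ignore this. Let $\gamma$ be a bound on all the integers $|\delta_r|$
and~$g_i$, and let $J(s)=\gamma(s+1)+1$.

\begin{lemma} \label{lem:label}
Viewed as a set of plane trees carrying rules, $\cP(a,b,j,\nu)$ is the same for
all $j\ge J(|\nu|)$.
\end{lemma}

\begin{proof}
The hole and its ancestors have labels at least $j-\gamma|\nu|>\gamma$. They
therefore pass every inequality guard and fail every equality guard. The other
labels do not depend on~$j$.
\end{proof}

We turn to the enumeration of pieces. By a \emph{rational series}, we mean the
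expansion of $P/Q$, where $P$ and $Q$ are polynomials over~$\Q$ in several
variables and $Q(0)\ne0$. We say that $f:\Z^p\to\Q$ is a \emph{coefficient
function} if
\[f(\nu)=[x^{L(\nu)}]R(x)\]
for some rational series~$R$ and some affine map~$L$ with integer coefficients.
A coefficient with a negative exponent is zero. These functions are closely
related to the binomial sums of \cite{bls}, and they have the same closure
properties.

\begin{lemma} \label{lem:closure}
The indicator function of an affine equality or inequality with integer
coefficients is a coefficient function. Coefficient functions are closed under
products, under affine substitutions with integer coefficients, and under the
partial summation that turns $f(\nu,i)$ into $\sum_{i=0}^{n}f(\nu,i)$.
\end{lemma}

\begin{proof}
The indicators of $L=0$ and $L\ge0$ are $[x^L]1$ and $[x^L](1-x)^{-1}$. For
products, use disjoint sets of variables. Substitutions are clear. Finally, let
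$f(\nu,i)=[x^{L(\nu)+i\mu}]R$ and write $\mu=\mu^+-\mu^-$, where both vectors
are nonnegative. We have:
\[\sum_{i=0}^nf(\nu,i)=[y^nx^{L(\nu)+n\mu^+}]\,
\frac{R(x)}{(1-yx^{\mu^-})(1-yx^{\mu^+})},\]
since the term $(yx^{\mu^-})^i(yx^{\mu^+})^{n-i}$ contributes $f(\nu,i)$.
\end{proof}

\begin{proposition} \label{prop:enum}
The functions $T_a$ and $C_{a,b}$ are coefficient functions. When the types,
the rule~$r$ and the index~$h$ are fixed, the number of pieces with a given
signature and a given cut is a coefficient function of
$(\nu,j,\nu_0,\dotsc,\nu_k)$, equal to zero when these data do not form a cut.
\end{proposition}

\begin{proof}
We use two published results.
\begin{itemize}
\item Let $\mathbb K$ be a field of characteristic zero. Consider a finite
system $F_a=f_a(u)+tQ_a$, where $f_a\in\mathbb K[u]$ and $Q_a$ is a polynomial
over~$\mathbb K$ in $t$, $u$ and finitely many series $\Delta^gF_b$. Its unique
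solution in $\mathbb K[u][[t]]$ is algebraic over $\mathbb K(t,u)$. This is due
to \cite{bmj} for one equation. For systems, it follows from a theorem of
Popescu and is proved constructively in \cite{ny}.
\item If $F\in\Q[[x_1,\dotsc,x_d]]$ is algebraic, there is a rational
series~$R$ in $2d$ variables such that $[x^\mu]F=[x^\mu y^\mu]R$ for all~$\mu$
\cite[Theorem~6.2]{dl}.
\end{itemize}
Since $[u^g]F=\Delta^gF-u\Delta^{g+1}F$, the first result applies to
\eqref{system} with $\mathbb K=\Q(z)$. Thus $F_a$ is an algebraic power series
in $t$, $u$ and~$z$. By the second result,
$T_a(\nu)=[t^{|\nu|}u^{\delta\cdot\nu}z^\nu]F_a$ is a coefficient function.

To count contexts, add to the specification a new type~$\circ$ and three rules
with trivial guards:
\begin{itemize}
\item a leaf of type~$\circ$, with increment~$0$;
\item a node of type~$\circ$ with one child of type~$\circ$, with
increment~$1$;
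\item a node of type~$b$ with one child of type~$\circ$, with increment~$0$.
\end{itemize}
A context whose hole has type~$b$ and label~$j$ is the same thing as a tree
that uses these rules $1$, $j$ and $1$ times, respectively. Hence $C_{a,b}$ is
obtained by an affine substitution in the function $T_a$ of the enlarged
specification.

By Theorem~\ref{thm:cut}, the last number in the statement is the product of
the $|\cP(\sigma_i)|$ and of the indicators of (a), (b) and~(c). We conclude
with Lemma~\ref{lem:closure}.
\end{proof}

\section{Random sampling} \label{sec:random}

In this section, we fix a type~$a$ and an integer matrix~$A$ with one column
per rule. The input is an integer~$n$ and an integer vector~$c$. Let $\cS(n,c)$
be the set of trees of type~$a$ and size at most~$n$ whose content satisfies
$A\nu\le c$, and let $N$ be its cardinality. We may assume that the entries
of~$c$ are $O(n)$. Since an equality amounts to two inequalities, this lets us
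prescribe the size, the root label and any additive parameters, either exactly
or within ranges.

\begin{theorem} \label{thm:unrank}
The number~$N$ can be computed in time $O(n\log^3n)$. There is a bijection from
$\{0,\dotsc,N-1\}$ to $\cS(n,c)$ such that both it and its inverse can be
computed deterministically in time $O(n\log^5n)$.
\end{theorem}

The core of this bijection is Algorithm~\ref{algo:unrank}, which numbers the
pieces with a given signature. We order the cuts first by $(r,h)$, then
lexicographically by $(\nu_0,\dotsc,\nu_k)$.

\begin{algorithm}[htb]
\DontPrintSemicolon
\caption{Unrank$(\sigma,\rho)$} \label{algo:unrank}
\KwIn{A signature $\sigma$ of size $s$ and an integer
$0\le\rho<|\cP(\sigma)|$}
\KwOut{The piece of rank $\rho$ in $\cP(\sigma)$}
\lIf{$s=0$}{\Return the context reduced to a hole}
\lIf{$\sigma$ is the signature of a context}{$j\leftarrow\min(j,J(s))$}
find the last cut such that the number $W$ of pieces having an earlier cut is
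at most $\rho$\;
write $\rho-W$ in mixed radix as $(\rho_0,\dotsc,\rho_k)$, with
$0\le\rho_i<|\cP(\sigma_i)|$\;
\lFor{$i=0,\dotsc,k$}{$w_i\leftarrow{}$Unrank$(\sigma_i,\rho_i)$}
\Return the piece obtained by gluing $w_0,\dotsc,w_k$ around the rule $r$\;
\end{algorithm}

To sample, it remains to draw a uniform rank. Algorithm~\ref{algo:sample} does
so with Lumbroso's implementation \cite{lumbroso} of the method of Knuth and
Yao \cite{ky}, reading the first bits in one block.

\begin{algorithm}[htb]
\DontPrintSemicolon
\caption{Random tree} \label{algo:sample}
\KwIn{An integer $n$ and a vector $c$ such that $\cS(n,c)$ is nonempty}
\KwOut{A random element of $\cS(n,c)$}
compute $N$ and $\kappa=\lceil\log_2N\rceil$\;
$v\leftarrow2^\kappa$; $\rho\leftarrow$ an integer made of $\kappa$ random
bits\;
\While{$\rho\ge N$}{
  $(v,\rho)\leftarrow(v-N,\rho-N)$\;
  \lWhile{$v<N$}{$(v,\rho)\leftarrow(2v,2\rho+\text{a random bit})$}
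}
\Return the tree of rank $\rho$ given by Theorem~\ref{thm:unrank}\;
\end{algorithm}

\begin{theorem} \label{thm:sample}
Algorithm~\ref{algo:sample} returns a uniformly distributed element of
$\cS(n,c)$ in expected time $O(n\log^5n)$. The number~$B$ of random bits that
it reads satisfies $\mathbb E(B)\le\log_2N+2$. Moreover, for every~$i$, no
exact uniform sampler of $\cS(n,c)$ reads more than $i$ bits with a probability
smaller than $\mathbb P(B>i)$.
\end{theorem}

For instance, we can sample with these costs the words of an unambiguous
context-free language with prescribed letter counts. The same holds for planar
maps with a prescribed number of inner faces of each degree $k\le p$ and a
prescribed outer degree, and for $m$-Tamari intervals with a prescribed size
and number of contacts.

Both theorems rest on the next lemma, which makes Line~3 of
Algorithm~\ref{algo:unrank} fast. Its proof uses Theorem~\ref{thm:coeff} below:
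a fixed coefficient function can be evaluated in time $O(s\log^3s)$ at any
point whose entries are~$O(s)$.

\begin{lemma} \label{lem:search}
Let $f(p,i_1,\dotsc,i_e)$ be a fixed coefficient function with values in~$\N$,
and let $p$ be a vector with entries $O(s)$. Order lexicographically the pairs
$(i,\rho')$ such that $i\in\{0,\dotsc,s\}^e$ and $0\le\rho'<f(p,i)$. These
pairs can be counted in time $O(s\log^3s)$. One can compute the position of a
pair, or the pair at a given position, in time $O(s\log^4s)$.
\end{lemma}

\begin{proof}
For $1\le q\le e$, define:
\[W_q(p,s,i_1,\dotsc,i_q)=\sum_{i'_q=0}^{i_q-1}\ \sum_{i'_{q+1}=0}^{s}\dotsb
\sum_{i'_e=0}^{s}f(p,i_1,\dotsc,i_{q-1},i'_q,\dotsc,i'_e).\]
By Lemma~\ref{lem:closure}, these are $e$ fixed coefficient functions. Their
values have $O(s)$ bits, since the coefficients of a rational series grow at
most exponentially. The number of pairs is $W_1(p,s,s+1)$, and the position of
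$(i,\rho')$, counted from zero, is $W_1+\dotsb+W_e+\rho'$.

Conversely, suppose that a position $\rho$ is given. The function $W_1$ is
nondecreasing in~$i_1$, and the required $i_1$ is the largest one such that
$W_1\le\rho$. We find it by binary search and subtract $W_1$ from~$\rho$. We
then find $i_2$ in the same way with~$W_2$, and so on. This takes $O(\log s)$
evaluations in all.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unrank}]
The product of $T_a(\nu)$ with the indicators of $|\nu|\le n$ and $A\nu\le c$
is a coefficient function of $(n,c,\nu)$. Lemma~\ref{lem:search} therefore
computes~$N$. It also converts a rank in $\{0,\dotsc,N-1\}$ into a
content~$\nu$ and a rank smaller than $T_a(\nu)$, and conversely. It remains to
analyse Algorithm~\ref{algo:unrank}.

Line~2 does not change the set to be numbered, by Lemma~\ref{lem:label}.
Lines~3 and~4 map $\rho$ bijectively to a cut and a tuple of ranks. By
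Theorem~\ref{thm:cut} and induction on the size, the algorithm computes a
bijection onto~$\cP(\sigma)$.

Let us bound the cost of a call of size~$s\ge1$, excluding recursive calls.
After Line~2, all the entries of the signature are~$O(s)$.
\begin{itemize}
\item\emph{Finding the cut} (Line~3). There are a bounded number of pairs
$(r,h)$. By Proposition~\ref{prop:enum} and Lemma~\ref{lem:search}, we can
count the pieces corresponding to each pair, select the right pair, and then
find $\nu_0,\dotsc,\nu_k$ and $\rho-W$. This takes time $O(s\log^4s)$.
\item\emph{Splitting the rank} (Line~4). This takes a bounded number of
evaluations of coefficient functions and of divisions of $O(s)$-bit integers,
hence time $O(s\log^3s)$.
\item\emph{Gluing} (Line~6). We store a piece as the word of its rules in
prefix order, with a special letter for the hole. Gluing is a substitution of
words and takes time $O(s)$.
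\end{itemize}
The cost of reading $\sigma$ and performing Line~2 is charged to the parent
call, and so is the cost of calls of size zero.

By condition~(c), all the pieces obtained by cutting a tree of size~$s$ have
size at most~$s/2$. The same holds for the two contexts obtained by cutting a
context, and the other pieces are then trees of size less than~$s$. The size is
thus at least halved every two levels, and the recursion has depth
$O(\log n)$. The pieces at a given depth have disjoint sets of nodes, so that
each level costs $O(n\log^4n)$. This gives the announced bound.

For the inverse, we perform Line~2, then find the pivot and the cut by scanning
the word with a stack, in time $O(s\log s)$. We rank the pieces recursively,
combine their ranks in mixed radix and add~$W$, which is given by
Lemma~\ref{lem:search}. The analysis is the same.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
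Throughout the loop, the possible values $0,\dotsc,v-1$ of~$\rho$ correspond
bijectively to the bit strings of the current length that have not led to an
output. At each test of Line~3, we have $N\le v<2N$, and each rank is accepted
for exactly one string. The output is therefore uniform, and the number of
strings of length~$i$ that do not lead to an output is $2^i\bmod N$. Hence:
\[\mathbb P(B>i)=\frac{2^i\bmod N}{2^i}.\]
Any exact sampler outputs a given tree on at most $\lfloor2^i/N\rfloor$ strings
of length~$i$. It thus leaves at least $2^i\bmod N$ strings without an output,
which proves optimality.

Let $x=N/2^\kappa$, so that $1/2<x\le1$. Summing the probabilities above gives
$\mathbb E(B)\le\kappa+2x=\log_2N-\log_2x+2x$. The convex function
$2x-\log_2x$ is equal to~$2$ at $1/2$ and at~$1$, which gives the bound on
$\mathbb E(B)$. Finally, $N$ has $O(n)$ bits and the loop reads at most two
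bits on average, so that its expected cost is $O(n)$.
\end{proof}

The same method handles weighted distributions.

\begin{corollary}
Give each rule a fixed positive rational weight, and give a tree the product of
the weights of its nodes. The resulting distribution on $\cS(n,c)$, with
entropy~$H$, can be sampled exactly in expected time $O(n\log^5n)$ with at most
$H+5$ random bits on average.
\end{corollary}

\begin{proof}
Write the weights as $p_r/q$, with positive integers $p_r$ and~$q$. An
admissible content~$\nu$ has probability proportional to
$q^{n-|\nu|}T_a(\nu)\prod_rp_r^{\nu_r}$. This is a coefficient function, since
$p^i=[x^i](1-px)^{-1}$. We draw $\nu$ with the interval algorithm, which reads
the bits of a uniform real number until they determine its position among the
cumulative probabilities. It reads at most $H(\nu)+3=O(\log n)$ bits on average
\cite{hh}, and the number of bits has an exponential tail beyond $O(\log n)$.
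After each bit, we locate both ends of the current dyadic interval with
Lemma~\ref{lem:search}. Given~$\nu$, the tree is uniform, and we draw it with
at most $\log_2T_a(\nu)+2$ bits on average. We conclude by the identity
$H=H(\nu)+\mathbb E\bigl(\log_2T_a(\nu)\bigr)$.
\end{proof}

\section{Computing the coefficients} \label{sec:coeff}

It remains to prove the result that was used in Lemma~\ref{lem:search}.

\begin{theorem} \label{thm:coeff}
Let $R$ be a fixed rational series in $d\ge1$ variables. For every
$\nu\in\N^d$, the coefficient $[x^\nu]R$ can be computed in time $O(n\log^3n)$,
where $n=\nu_1+\dotsb+\nu_d$.
\end{theorem}

The result is returned as a fraction of integers with $O(n\log n)$ bits. When
it is an integer, one more division gives its value. Since the coefficients
have $\Theta(n)$ bits in general, the bound is optimal up to logarithmic
factors.

For one variable, quasi-linear time is classical. For several variables, the
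coefficients satisfy linear recurrences in each index \cite{lipshitz}. However,
the leading terms of these recurrences can vanish at places that depend on the
other indices, and the missing values are then unknown coefficients with large
indices. We avoid this problem by keeping $\nu$ fixed and deforming the
denominator. The relations below are those of the Griffiths--Dwork reduction.
The idea of starting from a diagonal form comes from point counting over finite
fields, in particular from the work of Lauder \cite{lauder} and Harvey
\cite{harvey}.

\begin{proof}
By linearity, we may assume that $R=1/Q$ with $Q\in\Z[x_1,\dotsc,x_d]$.
Replacing $Q(x)$ by $Q(qx)/q$, where $q=Q(0)$, multiplies the coefficient by
$q^{n+1}$. We may therefore assume that $Q(0)=1$.

Let $D\ge1$ be at least the degree of~$Q$, and introduce two variables $x_0$
and~$\lambda$. Define:
\[H_0=x_0^D+\dotsb+x_d^D,\qquad
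H_1=x_0^D\,Q(x_1/x_0,\dotsc,x_d/x_0),\]
as well as $K=H_1-H_0$ and $H=H_0+\lambda K$. These polynomials are homogeneous
of degree~$D$ in $x_0,\dotsc,x_d$, and $K$ has no term in~$x_0^D$. We can thus
expand $H^{-e}$ as $x_0^{-De}$ times a power series in
$x_1/x_0,\dotsc,x_d/x_0$ with coefficients in~$\Z[\lambda]$.

Extend $\nu$ by setting $\nu_0=-n-D$. For a homogeneous polynomial $f$ of
degree~$De$ in $x_0,\dotsc,x_d$, with $e\ge0$, define:
\[\br f=(-1)^e\,e!\,[x^\nu]\frac f{H^{e+1}}.\]
If $f$ does not involve~$\lambda$, this is a polynomial in~$\lambda$ of degree
at most~$n$, since each factor $\lambda$ comes with at least one of
$x_1,\dotsc,x_d$. At $\lambda=1$, we have $H=H_1$, so that the coefficient that
we want is:
\begin{equation} \label{goal}
[x^\nu]\frac1{H_1}=\frac{(-1)^d}{d!}\,\br{H_1^d}\Big|_{\lambda=1}.
\end{equation}

Let $\theta_i=x_i\,\partial/\partial x_i$ and let $x^\alpha$ be a monomial of
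degree~$De$. For $0\le i\le d$, we have:
\[\theta_i\frac{x^\alpha}{H^{e+1}}
=\alpha_i\frac{x^\alpha}{H^{e+1}}-(e+1)\frac{x^\alpha\,\theta_iH}{H^{e+2}}.\]
The operator $\theta_i$ multiplies the coefficient of~$x^\nu$ by~$\nu_i$, which
gives $\br{x^\alpha\theta_iH}=(\nu_i-\alpha_i)\br{x^\alpha}$. Since
$\theta_iH=Dx_i^D+\lambda\,\theta_iK$, this reads:
\begin{equation} \label{reduce}
D\br{x^\alpha x_i^D}=(\nu_i-\alpha_i)\br{x^\alpha}
-\lambda\br{x^\alpha\,\theta_iK}.
\end{equation}
Differentiating the definition with respect to~$\lambda$ gives:
\begin{equation} \label{derive}
\frac{\partial}{\partial\lambda}\br{x^\alpha}=\br{x^\alpha K}.
\end{equation}

Let $X$ be the vector of the polynomials $\br{x^\alpha}$ for all monomials of
degree~$Dd$, and let $Y$ be the corresponding vector for degree $D(d+1)$. Their
dimensions do not depend on~$\nu$. There are $d+1$ variables, so that every
monomial of degree $D(d+1)$ is divisible by some~$x_i^D$. Choose one such~$i$
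for each monomial. The equations \eqref{reduce} and \eqref{derive} then take
the form:
\[DY=UX-\lambda VY,\qquad\frac{\partial X}{\partial\lambda}=ZY,\]
where $V$ and $Z$ are fixed integer matrices and $U$ is an integer matrix with
entries~$O(n)$. Write $X=\sum_sX_s\lambda^s$ and $Y=\sum_sY_s\lambda^s$, with
$Y_{-1}=0$. We obtain, for all $s\ge0$:
\begin{equation} \label{rec}
DY_s=UX_s-VY_{s-1},\qquad(s+1)X_{s+1}=ZY_s.
\end{equation}
The leading coefficients $D$ and $s+1$ never vanish, whatever the value
of~$\nu$.

The initial vector $X_0$ is read from the multinomial expansion of
$H_0^{-d-1}$. Its entry $\br{x^\alpha}|_{\lambda=0}$ is zero unless
$\nu_i-\alpha_i=Dk_i$ with $k_i\in\N$ for all $1\le i\le d$. In that case, with
$k=k_1+\dotsb+k_d$, it is equal to:
\[(-1)^{d+k}\,\frac{(d+k)!}{k_1!\dotsm k_d!}.\]

By \eqref{goal}, the desired coefficient is a fixed linear combination of the
entries of $X|_{\lambda=1}=X_0+\dotsb+X_n$. Let $\xi_s$ be the vector made of
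$X_s$, $Y_{s-1}$ and $X_0+\dotsb+X_{s-1}$. By \eqref{rec}, we have
$D(s+1)\,\xi_{s+1}=M_s\xi_s$, where $M_s$ is an explicit integer matrix of
fixed dimension whose entries are $O(n^2)$ for $s\le n$. Therefore:
\[\xi_{n+1}=\frac{M_n\dotsm M_0\,\xi_0}{D^{n+1}\,(n+1)!}.\]
We compute the matrix product by binary splitting \cite{chudnovsky}, that is,
along a balanced binary tree. This tree has $O(\log n)$ levels. The integers on
each level have $O(n\log n)$ bits in total, so that each level costs
$O(n\log^2n)$. The factorials and powers are computed in the same way. The
total time is $O(n\log^3n)$.
\end{proof}

\end{document}
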